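\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\ZZ{\mathbb{Z}}
\def\HHom{\mathcal{H}om}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Segre invariants of Frobenius direct images over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a curve of genus $g \geq 2$ in characteristic $p>0$, direct image under the
Frobenius map $F$ is known to preserve semistability and stability. For an arbitrary
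vector bundle $E$ we compute exactly, in each rank, the maximal degree of a subbundle of
$F_*E$. For the iterated direct images $F^e_*E$ we give an exact reduction of the same
problem to line bundles and an optimal explicit bound. We also show that for $p \geq 3$
the answer depends on the moduli of the curve already when $e=2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth projective
curve $X$ over $k$ of genus $g \geq 2$. We write $F: X \ra X_1$ for the relative
Frobenius map and $F^e : X \ra X_e$ for its iterates. Mehta and Pauly \cite{MP} proved
that $F_*E$ is semistable when $E$ is, and Sun \cite{S} proved this independently
together with the analogous statement for stability. These theorems give the sign of the
Segre invariants
$$ s_m(V) = \min \{ m \deg V - \rk V \cdot \deg G \ : \ G \subset V, \ \rk G = m \} $$
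of $V = F_*E$. In this paper we find their values.

A subbundle realizing the minimum is called \emph{maximal}. By a \emph{pair of rank $a$}
in a vector bundle we mean two subbundles $E' \subset E''$ of ranks $a$ and $a+1$.

\begin{thm} \label{main}
Let $E$ be any vector bundle of rank $r$ over $X$ and let $m = pa+b$ with $0 \leq a < r$
and $0 \leq b < p$. The maximal degree of a rank-$m$ subbundle of $F_*E$ equals
$$ a(p-1)(g-1) + \max \left\lfloor
\frac{(p-b) \deg E' + b \deg E'' + b(b-1)(g-1)}{p} \right\rfloor , $$
where $(E',E'')$ runs over the pairs of rank $a$ in $E$. If $b=0$ and
$(p,g) \neq (2,2)$, the maximal rank-$m$ subbundles of $F_*E$ are exactly the direct
images of the maximal rank-$a$ subbundles of $E$.
\end{thm}

\begin{cor} \label{segre}
With the same notation $s_{pa}(F_*E) = p \, s_a(E)$ and
$$ s_{pa+b}(F_*E) \geq (p-b) \, s_a(E) + b \, s_{a+1}(E) + r \, b(p-b)(g-1). $$
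\end{cor}

The preservation of semistability and of stability follows at once. Let us recall what
was known on the quantitative side. Subbundles of rank at most $2$ were bounded in
\cite{JRXY}. For a line bundle $L$, stability of $F_*L$ is due to Lange and Pauly
\cite{LP}, and slope bounds in all ranks are in \cite{D} Lemma 2.1. Joshi and Pauly
\cite{JP} used Hirschowitz' theorem to produce subbundles of large degree, so that the
case $r=1$ of Theorem \ref{main} is essentially known. For semistable or stable $E$ of
higher rank, upper bounds for the slopes of subbundles appear in \cite{S}, \cite{D} and
\cite{JP}. In particular the weaker inequality $s_{pa+b}(F_*E) \geq rb(p-b)(g-1)$ for
semistable $E$ can be extracted from Sun's proof. For varieties of higher dimension,
which we do not consider, see \cite{S}, \cite{LY}, \cite{LZ}.

We start, as Sun does, from the canonical filtration of $F^*F_*E$, which attaches to a
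subbundle of $F_*E$ a chain of $p$ subbundles of $E$. The new step is to replace this
chain, without loss, by one made out of a single pair.

\bigskip

Theorem \ref{main} cannot simply be iterated, because its input concerns pairs and its
output concerns single subbundles. Nevertheless its shape persists for all iterates.
Define the \emph{defect} of a subbundle $G \subset V$ by
$$ \delta(G) = \delta(G,V) = \rk G \cdot \mu(V) - \deg G, $$
and define a function $\Delta_V$ on the real interval $[0, \rk V]$ by
$$ \Delta_V(a + \theta) = \min \{ (1-\theta) \delta(V') + \theta \delta(V'') \}
\qquad (a \in \ZZ, \ 0 \leq \theta \leq 1), $$
the minimum being over the pairs $(V',V'')$ of rank $a$. For an integer $m$ we have
$s_m(V) = \rk V \cdot \Delta_V(m)$.

\begin{thm} \label{iter}
Let $E$ be any vector bundle of rank $r$ over $X$, let $q = p^e$ and let $m = qa+b$ with
$0 \leq a < r$ and $0 \leq b < q$. Some maximal rank-$m$ subbundle of $F^e_*E$ lies
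between $F^e_*E'$ and $F^e_*E''$ for a pair $(E',E'')$ of rank $a$ in $E$. Consequently
$$ \Delta_{F^e_*E}(m) = \min_{(E',E'')} \left\{ \frac{q-b}{q} \, \delta(E') +
\frac{b}{q} \, \delta(E'') + \Delta_{F^e_*(E''/E')}(b) \right\}. $$
The last term depends on the line bundle $E''/E'$ only through its degree modulo $q$.
\end{thm}

We also have explicit bounds. Let $\varphi$ be the function of period $p$ on the real
line which is affine between consecutive integers and satisfies
$\varphi(b) = b(p-b)/p$ for $b = 0, \dots, p$. Put
$$ \tau_e(x) = \varphi(x) + \varphi(x/p) + \dots + \varphi(x/p^{e-1}). $$
We call $X$ a \emph{Tango curve} (cf.\ \cite{T}) if it has a nonzero exact rational
differential whose divisor is divisible by $p$.

\begin{thm} \label{bounds}
For any vector bundle $E$ of rank $r$, any $q=p^e$ and any $x \in [0,qr]$
$$ (g-1) \, \tau_e(x) \ \leq \ \Delta_{F^e_*E}(x) - \Delta_E(x/q) \ \leq \
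\frac{3g}{2} \, \tau_e(x). $$
The first inequality is an equality for all $x$ when $E = \cO_X^{\oplus r}$ and $X$ is a
Tango curve with $q \mid 2g-2$. Such curves exist for all $p$ and $e$.
\end{thm}

Thus the defects of the maximal subbundles of $F^e_*E$ grow at most linearly with $e$,
whereas for a general bundle of the same rank they reach the order of $p^e$.

One might hope to evaluate the last term of Theorem \ref{iter} by a formula involving
$X$ only through its genus, as for $e=1$. This is possible for $p=2$ (see section 8),
but not for $p \geq 3$.

\begin{prop} \label{tango}
Assume $p \geq 3$ and $p^2 \mid 2g-2$. Then
$\Delta_{F^2_*\cO_X}(p+1) = (g-1)\tau_2(p+1)$ if and only if $X$ is a Tango curve.
In particular there are curves of the same genus for which $s_{p+1}(F^2_*\cO_X)$ takes
different values.
\end{prop}

\section{Reduction to chains of subbundles}

From now on we write $\kappa = g-1$. Note that $g \leq 2\kappa$.

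\bigskip

We begin with some rules for computing defects. The defect of a rank-$m$ subbundle of
$V$ is congruent to $m\mu(V)$ modulo $\ZZ$. The annihilator $G^\perp \subset V^*$ has
the same defect as $G$. If $A \subset G \subset B$ are subbundles of $V$ with $A \neq B$
and $\theta = \rk(G/A)/\rk(B/A)$, then
\begin{equation} \label{rel}
\delta(G,V) = (1-\theta)\delta(A,V) + \theta \delta(B,V) + \delta(G/A,B/A).
\end{equation}
By Riemann-Roch $\deg F_*E = \deg E + (p-1)\kappa \rk E$, so that
$\delta(F_*E',F_*E) = \delta(E',E)$. Let $(E',E'')$ be a pair in $E$, let $L = E''/E'$
and let $H_0 \subset F^e_*L$ be a subbundle of rank $b$. By \eqref{rel} its inverse
image $H \subset F^e_*E''$ satisfies, with $q=p^e$,
\begin{equation} \label{lift}
\delta(H,F^e_*E) = \frac{q-b}{q} \, \delta(E') + \frac{b}{q} \, \delta(E'') +
\delta(H_0,F^e_*L).
\end{equation}

\begin{prop}[Hirschowitz \cite{Hi}, see also \cite{CH}] \label{hir}
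Let $V$ be a vector bundle of rank $n$ over a curve of genus $g$ and let
$0 \leq m \leq n$. A maximal rank-$m$ subbundle $G$ satisfies
$$ \delta(G) < \frac{m(n-m)}{n} \, \kappa + 1 \qquad \text{and} \qquad
\delta(G) \leq \frac{m(n-m)}{n} \, g. $$
\end{prop}

{\bf Remark.} The second inequality is that of Mukai and Sakai \cite{MS}; it follows
from the first since $n\delta(G)$ is an integer. The proposition passes from
characteristic $0$ to characteristic $p$, because the curve and the bundle lift to the
Witt vectors of $k$ and Quot schemes are proper.

\bigskip

We shall need two consequences for pairs.

\begin{lem} \label{twostep}
Let $V$ have rank $n = b+c+1$ with $b,c \geq 0$, and let $y' \in b\mu(V) + \ZZ$ and
$y'' \in (b+1)\mu(V) + \ZZ$ satisfy
$$ ny' \geq b(c+1)\kappa, \qquad (c+1)y'' \geq c(y'+\kappa). $$
Then $V$ has a pair of rank $b$ with $\delta(V') \leq y'$ and $\delta(V'') \leq y''$.
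\end{lem}

\begin{proof}
Take $V'$ maximal. Then $\delta(V') < y'+1$, hence $\delta(V') \leq y'$ by the
congruence. Take $V''/V'$ maximal in $V/V'$. By \eqref{rel} we get
$\delta(V'') < \frac{c}{c+1}(y' + \kappa) + 1 \leq y''+1$, hence $\delta(V'') \leq y''$.
\end{proof}

\begin{lem} \label{odd}
A vector bundle $W$ of rank $2j+1 \geq 3$ has a pair $(W',W'')$ of rank $j$ such that
$\delta(W') + \delta(W'') \leq 2j\kappa$ and both defects are $< j\kappa + \frac12$.
\end{lem}

\begin{proof}
Choose $y' \in j\mu(W) + \ZZ$ with $|y' - j\kappa| \leq \frac{j}{2j+1}$ and put
$y'' = 2j\kappa - y'$, which lies in $(j+1)\mu(W) + \ZZ$. Passing to $W^*$ exchanges
$y'$ and $y''$, so we may assume $y' \leq j\kappa \leq y''$. Then
$(2j+1)y' \geq (2j+1)j\kappa - j \geq j(j+1)\kappa$ and
$(j+1)y'' \geq jy' + j\kappa$, and Lemma \ref{twostep} applies.
\end{proof}

A \emph{chain} in $E$ is a sequence of subbundles
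$E_0 \supset E_1 \supset \dots \supset E_{p-1}$, repetitions being allowed. With
$r_l = \rk E_l$, its \emph{size} is $\sum r_l$, and its \emph{spread} and \emph{cost} are
$$ \sigma(E_\bullet) = \sum_{l=0}^{p-1} (p-1-2l) r_l = \sum_{l<l'} (r_l - r_{l'}),
\qquad \Psi(E_\bullet) = \sum_{l=0}^{p-1} \delta(E_l) + \kappa \, \sigma(E_\bullet). $$
The spread is a nonnegative integer. The inequality in the next lemma is the one
underlying \cite{S} Theorem 2.2.

\begin{lem} \label{sun}
To every rank-$m$ subbundle $G \subset F_*E$ one can attach, compatibly with inclusions,
a chain $E_\bullet$ of size $m$ such that
$$ p \, \delta(G) \geq \Psi(E_\bullet) \qquad \text{and} \qquad
F_*E_{p-1} \subset G \subset F_*E_0. $$
\end{lem}

\begin{proof}
Let $\nabla$ be the canonical connection on $F^*F_*E$. By \cite{JRXY} Theorem 5.3 or
\cite{S} Lemma 2.1 there is a filtration by subbundles
$F^*F_*E = V_0 \supset \dots \supset V_p = 0$, functorial in $E$, such that $V_1$ is the
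kernel of the natural surjection onto $E$, and $\nabla$ maps $V_l$ to
$V_{l-1} \otimes \omega_X$ and induces $\cO_X$-linear isomorphisms
$$ V_l/V_{l+1} \lra (V_{l-1}/V_l) \otimes \omega_X \qquad (1 \leq l \leq p-1). $$
We use them to identify $V_l/V_{l+1}$ with $E \otimes \omega_X^l$. The image of
$F^*G \cap V_l$ in this quotient is $S_l \otimes \omega_X^l$ for a subsheaf
$S_l \subset E$, and $S_l \subset S_{l-1}$ because $\nabla$ preserves $F^*G$. Let $E_l$
be the saturation of $S_l$. Then
$$ p \deg G \leq \sum_l (\deg E_l + 2\kappa \, l \, r_l). $$
Since $p\mu(F_*E) = \mu(E) + (p-1)\kappa$, this is the stated inequality.

The map $F^*G \ra E$ factors through $E_0$, so $G \subset F_*E_0$ by adjunction. By
functoriality $F^*G \cap V_{p-1} = S_{p-1} \otimes \omega_X^{p-1}$ is contained in
$F^*F_*E_{p-1}$. Hence the chain of the subbundle $G \cap F_*E_{p-1}$ also ends with
$E_{p-1}$. This subbundle has therefore rank at least $pr_{p-1}$, so it equals
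$F_*E_{p-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We introduce two operations on chains. Both preserve the size, lower the spread and do
not raise the cost.

\bigskip

{\bf (A)} Suppose that $W = E_{l-1}/E_l$ has rank $n \geq 2$, where $1 \leq l \leq p-1$,
and let $j = \lfloor n/2 \rfloor$. There are subbundles $W' \subset W''$ of $W$ of ranks
$j$ and $n-j$ with
$$ \delta(W',W) + \delta(W'',W) \leq 2j\kappa. $$
For $n$ odd this is Lemma \ref{odd}. For $n$ even we take $W'=W''$ maximal, and the sum
is at most $jg$ by Proposition \ref{hir}. Replace $E_{l-1}$ and $E_l$ by the inverse
images of $W''$ and $W'$. The spread drops by $2j$, and by \eqref{rel} the sum of the
defects changes by $\delta(W',W) + \delta(W'',W)$. So the cost does not increase, and it
drops strictly if $n$ is even and $g \geq 3$.

\bigskip

{\bf (B)} Suppose that $u<v$, that $W = E_u/E_v$ has rank $2$, and that $E_l/E_v$ has
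rank $1$ for $u<l<v$. Let $N \subset E_u$ be the inverse image of a maximal line
subbundle of $W$, and replace each of $E_u, \dots, E_v$ by $N$. The spread drops by
$2(v-u)$. By \eqref{rel} and Proposition \ref{hir} we have $\delta(N) \leq \delta(E_l)$
for $u<l<v$ and $2\delta(N) \leq \delta(E_u) + \delta(E_v) + g$. So the cost drops by at
least
\begin{equation} \label{gainB}
2(v-u)\kappa - g \geq 0.
\end{equation}

\bigskip

Let $G \subset F_*E$ have rank $m = pa+b$ and consider its chain. We apply (A), or (B)
with $v-u \geq 2$, for as long as possible. The process stops because the spread
decreases. In the final chain all quotients $E_{l-1}/E_l$ have rank at most $1$, since
(A) does not apply. At most one of them is nonzero, since (B) does not apply. So this
chain consists of $b$ copies of $E''$ followed by $p-b$ copies of $E'$, for some pair
$(E',E'')$ of rank $a$ (if $b=0$ any $E''$ will do). Its spread is $b(p-b)$, and Lemma
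\ref{sun} gives
\begin{equation} \label{lower}
p \, \delta(G) \geq (p-b)\delta(E') + b \, \delta(E'') + b(p-b)\kappa.
\end{equation}
Hence $\delta(G) \geq \Delta_E(m/p) + \kappa\varphi(m)$.

Conversely, take a pair realizing $\Delta_E(m/p)$ and a maximal rank-$b$ subbundle $H_0$
of the rank-$p$ bundle $F_*(E''/E')$. Proposition \ref{hir} gives
$\delta(H_0) < \kappa\varphi(b)+1$. By \eqref{lift} we conclude that
\begin{equation} \label{exact}
\Delta_E(m/p) + \kappa\varphi(m) \ \leq \ \Delta_{F_*E}(m) \ < \
\Delta_E(m/p) + \kappa\varphi(m) + 1.
\end{equation}
The maximal degree is the integer $m\mu(F_*E) - \Delta_{F_*E}(m)$. It is therefore the
integral part of $m\mu(F_*E) - \Delta_E(m/p) - \kappa\varphi(m)$, which is the formula
of the theorem.

\bigskip

Now let $b=0$. Since $F_*$ preserves defects, \eqref{exact} shows that
$\Delta_{F_*E}(pa) = \Delta_E(a)$ and that $F_*E'$ is maximal if and only if $E'$ is.
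Let $G$ be any maximal subbundle of rank $pa$. Then \eqref{lower} is an equality, so
none of the operations performed has lowered the cost. The final chain is constant.
Suppose that at least one operation was performed, and consider the last one. It is not
(B), because \eqref{gainB} is positive for $v-u \geq 2$. Operation (A) can produce a
constant chain only if $n$ is even and $p=2$, since the members which it leaves
unchanged differ from the two new ones. As the cost has not dropped, $g=2$.

So for $(p,g) \neq (2,2)$ the chain of $G$ is itself constant, and $G = F_*E_0$ by Lemma
\ref{sun}. This proves Theorem \ref{main}. Corollary \ref{segre} follows from the above
and from $p\Delta_E(m/p) \geq (p-b)\Delta_E(a) + b\Delta_E(a+1)$.

\bigskip

{\bf Remark.} The exception $(p,g) = (2,2)$ is necessary. Let $G$ be a rank-$2$ bundle
of degree $0$ such that $E = F^*G$ is stable; it exists by dominance of the Verschiebung
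(see the remarks in \cite{MP} section 4). Then $\Delta_E(1) = 1$, and the subbundle
$G \subset F_*E$ has defect $1$. So $G$ is maximal, but it is not a direct image because
$F^*G$ is stable.

\section{Pairs in $F_*E$}

In this section and the next we fix $m = pa+b$ with $0 \leq a < r$ and $0 \leq b<p$, and
we put $c = p-1-b$.

\bigskip

A \emph{double chain} consists of two chains $E'_\bullet \subset E''_\bullet$ of sizes
$m$ and $m+1$. They differ at exactly one index $h$, and $E''_h/E'_h$ is a line bundle.
By Lemma \ref{sun} every pair of rank $m$ in $F_*E$ has a double chain. We call a double
chain \emph{standard} if $E''_0 = E''_h$ and $E'_h = E'_{p-1}$. In that case $h=b$, the
pair $(E',E'') = (E'_h,E''_h)$ has rank $a$, and the two costs are
\begin{equation} \label{std}
\begin{aligned}
\Psi' &= (c+1)\delta(E') + b\,\delta(E'') + b(c+1)\kappa, \\
\Psi'' &= c\,\delta(E') + (b+1)\delta(E'') + (b+1)c\,\kappa.
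\end{aligned}
\end{equation}

\begin{prop} \label{double}
For every double chain there is a standard one such that the differences
$\gamma' = \Psi(E'_\bullet) - \Psi'$ and $\gamma'' = \Psi(E''_\bullet) - \Psi''$ are
both nonnegative. If the given double chain is not standard and $bc \neq 0$, we can
require in addition that
\begin{equation} \label{gap}
\gamma' \geq 2c\kappa - g \qquad \text{or} \qquad \gamma'' \geq 2b\kappa - g.
\end{equation}
\end{prop}

We need a version of operation (A) which treats both chains at once.

\begin{lem} \label{split}
Let $W$ be a vector bundle of rank $n \geq 3$, let $L \subset W$ be a line subbundle and
let $j = \lfloor n/2 \rfloor$. There is a pair $(W',W'')$ of rank $j$ in $W$ such that
\begin{align*}
2\delta(W') &\leq 2j\kappa, & \delta(W') + \delta(W'') &\leq \delta(L) + 2(j-1)\kappa
& &\text{if $n$ is even,} \\
\delta(W') + \delta(W'') &\leq 2j\kappa, & 2\delta(W'') &\leq \delta(L) + 2j\kappa
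& &\text{if $n$ is odd.}
\end{align*}
\end{lem}

\begin{proof}
In each of the four inequalities the two sides differ by an integer, so an error $<1$ is
harmless. We may assume that $L$ is maximal, so that $\delta(L) \leq g(n-1)/n$.

Let $n=2j$. Lemma \ref{odd} gives a pair of rank $j-1$ in $W/L$ whose defects $z',z''$
satisfy $z'+z'' \leq 2(j-1)\kappa$ and $z' < (j-1)\kappa + \frac12$. By \eqref{rel} its
inverse image satisfies $\delta(W') + \delta(W'') = z'+z''+\delta(L)$ and
$$ 2\delta(W') = 2z' + \frac{n}{n-1}\,\delta(L) < 2(j-1)\kappa + 1 + g \leq 2j\kappa+1. $$

Let $n=2j+1$. If $\delta(L) \geq 0$ we apply Lemma \ref{odd} to $W$. If $\delta(L)<0$,
let $U''$ be a maximal rank-$j$ subbundle of $W/L$ and $U'$ a maximal subbundle of rank
$j-1$ of $U''$. By Proposition \ref{hir} and \eqref{rel} their defects in $W/L$ satisfy
$z'' \leq jg/2$ and $z' < \frac{j-1}{j}z'' + g$. For the inverse images we obtain
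$2\delta(W'') = 2z'' + \delta(L) \leq 2j\kappa + \delta(L)$ and
$$ \delta(W') + \delta(W'') < z'+z'' < jg + \frac{g}{2} \leq 2j\kappa + 1. $$
The last inequality holds because it amounts to $\frac12(g-2) \leq j(g-2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{double}]
Given a non-standard double chain, we shall modify it so that neither cost increases and
the sum of the two spreads drops. We shall also check that, if $bc \neq 0$ and the
result is standard, then the amounts by which the costs drop satisfy \eqref{gap}. The
proposition follows by repeating this step.

The duality $(E_l) \mapsto (E_{p-1-l}^\perp)$ preserves spread, cost and standardness.
It exchanges the two chains, and it exchanges $b$ and $c$. So we may assume
$E''_0 \neq E''_h$. Let $i \leq h$ be the largest index with $E''_{i-1} \neq E''_i$, and
let $\nu$ be the rank of $E''_{i-1}/E''_i$. Note that $E'_{i-1} = E''_{i-1}$ and
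$E''_i = \dots = E''_h$.

\medskip

\emph{Case 1: $\nu = 1$.} Apply (B) to $E'_\bullet$ with $(u,v) = (i-1,h)$, and replace
$E''_i, \dots, E''_h$ by the same subbundle $N$. We get a double chain whose members
differ at the index $i-1$. The second chain keeps its spread, and its cost does not
increase because $\delta(N) \leq \delta(E''_h)$. The cost of the first chain drops by at
least $2(h-i+1)\kappa - g$. If the result is standard, then $i-1=b$, and $h = p-1$
because $N$ is strictly larger than the old $E'_h$. Hence $h-i+1 = c$ and \eqref{gap}
holds.

\medskip

\emph{Case 2: $\nu \geq 2$ and $i<h$.} The two chains agree at the indices $i-1$ and
$i$, and we apply the same operation (A) with $l=i$ to both. The new $E''_i$ is strictly
larger than $E''_h$, so the result is not standard.

\medskip

\emph{Case 3: $\nu \geq 2$ and $i=h$.} Apply Lemma \ref{split} to $W = E'_{h-1}/E'_h$
and $L = E''_h/E'_h$. Modulo $E'_h$, the members of indices $(h-1,h)$ are $(W,0)$ in the
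first chain and $(W,L)$ in the second. We replace them by
\begin{align*}
(W',W') \ &\text{ and } \ (W'',W') & &\text{if } \rk W = 2j, \\
(W'',W') \ &\text{ and } \ (W'',W'') & &\text{if } \rk W = 2j+1.
\end{align*}
The spreads drop by $2j$ and $2(j-1)$ in the even case, and both by $2j$ in the odd
case. By \eqref{rel}, the inequalities of Lemma \ref{split} say precisely that neither
cost increases. Since $W' \neq 0$ and $W'' \neq W$, the result can be standard only if
$h-1=0$ and $h=p-1$. Then $p=2$ and $bc=0$.
\end{proof}

\section{Proof of Theorem \ref{iter}}

The role played by Hirschowitz' theorem in section 3 is now taken by its analogue for
pairs, which we prove in section 6.

\begin{prop} \label{nested}
Let $V$ be a vector bundle of rank $n=b+c+1$ over a curve of genus $g$, where
$b,c \geq 0$ are arbitrary. Let $y' \in b\mu(V)+\ZZ$ and $y'' \in (b+1)\mu(V)+\ZZ$
satisfy
\begin{gather}
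ny' \geq b(c+1)\kappa, \qquad ny'' \geq (b+1)c\,\kappa, \label{n12} \\
(b+1)y' + (c+1)y'' \geq (bc+b+c)\kappa. \label{n3}
\end{gather}
Then $V$ has a pair of rank $b$ with $\delta(V') \leq y'$ and $\delta(V'') \leq y''$.
\end{prop}

We say that a pair $(H',H'')$ \emph{dominates} a pair $(G',G'')$ of the same rank if
$\deg H' \geq \deg G'$ and $\deg H'' \geq \deg G''$.

\begin{prop} \label{dominate}
Every pair $(G',G'')$ of rank $m$ in $F_*E$ is dominated by a pair $(H',H'')$ such that
$F_*E' \subset H' \subset H'' \subset F_*E''$ for some pair $(E',E'')$ of rank $a$ in
$E$.
\end{prop}

\begin{proof}
If the double chain of $(G',G'')$ is standard, we can take $(H',H'') = (G',G'')$ by
Lemma \ref{sun}. Otherwise let $(E',E'')$, $\gamma'$ and $\gamma''$ be given by
Proposition \ref{double}. Put $V = F_*(E''/E')$ and
\begin{align*}
y' &= \delta(G') - \tfrac{1}{p}\big( (c+1)\delta(E') + b\,\delta(E'') \big), \\
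y'' &= \delta(G'') - \tfrac{1}{p}\big( c\,\delta(E') + (b+1)\delta(E'') \big).
\end{align*}
By \eqref{lift} we have $y' \in b\mu(V)+\ZZ$ and $y'' \in (b+1)\mu(V)+\ZZ$, and it
suffices to find a pair of rank $b$ in $V$ with defects at most $y'$ and $y''$. Lemma
\ref{sun} and \eqref{std} give
$$ py' \geq b(c+1)\kappa + \gamma', \qquad py'' \geq (b+1)c\,\kappa + \gamma'', $$
whence \eqref{n12}. Let $D$ be the left side of \eqref{n3} minus the right side. It is
congruent to $(b+1)p\,\mu(V)$, so it is an integer. Using $p=b+c+1$ we find
$$ pD \geq (b+1)\gamma' + (c+1)\gamma'' - bc\,\kappa. $$
If $bc=0$ this gives $D \geq 0$. If $bc \neq 0$ we use \eqref{gap}, and by symmetry we
may assume $\gamma' \geq 2c\kappa - \kappa - 1$. Then
$$ pD \geq (b+1)(c\kappa - \kappa - 1) + c\kappa > -p, $$
so again $D \geq 0$. We conclude by Proposition \ref{nested}.
\end{proof}

\begin{lem} \label{mono}
Let $(H',H'')$ dominate $(G',G'')$ in a vector bundle $V$, and let $e \geq 0$. For every
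subbundle between $F^e_*G'$ and $F^e_*G''$ there is a subbundle between $F^e_*H'$ and
$F^e_*H''$ of the same rank and of at least the same degree.
\end{lem}

\begin{proof}
Fix $\beta \leq p^e$ and let $\psi(d)$ be the maximal degree of a rank-$\beta$ subbundle
of $F^e_*L$, for a line bundle $L$ of degree $d$. It does not depend on the choice of
$L$, by the projection formula and because $(F^e)^*$ is surjective on Jacobians. For a
point $x$, the inclusion $F^e_*L \subset F^e_*(L(x))$ has colength $1$, so
$\psi(d) \leq \psi(d+1) \leq \psi(d)+1$. Therefore $d' + \psi(d''-d')$ is a
nondecreasing function of $d'$ and of $d''$. Up to a constant depending only on the
ranks, this is the largest degree of a subbundle of the relevant rank lying between the
direct images of a pair of degrees $(d',d'')$.
\end{proof}

We now prove the first assertion of Theorem \ref{iter} by induction on $e$, the case
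$e=0$ being trivial. The inductive hypothesis for the bundle $F_*E$ over $X_1$ gives a
maximal subbundle of $F^e_*E$ of the required rank between $F^{e-1}_*G'$ and
$F^{e-1}_*G''$, for a pair $(G',G'')$ in $F_*E$. By Lemma \ref{mono} we may replace this
pair by the pair $(H',H'')$ of Proposition \ref{dominate}. The resulting maximal
subbundle lies between $F^e_*E'$ and $F^e_*E''$.

The formula of the theorem then follows from \eqref{lift}. Finally, two line bundles
whose degrees are congruent modulo $q$ differ by a pull-back under $F^e$, so their
direct images differ by a twist, which does not change defects.

\section{Proof of Proposition \ref{nested}}

We adapt the dimension count on a general morphism by which Hirschowitz' theorem is
proved in \cite{RT} and \cite{Ho}; see \cite{Sc} for the same idea for quivers. We write
$\chi(A,B) = \dim \mathrm{Hom}(A,B) - \dim \Ext^1(A,B)$ and use two standard facts about
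curves. The stack of coherent sheaves $A$ of given rank and degree is smooth and
irreducible of dimension $-\chi(A,A)$. For given $A$ and $B$, the stack of extensions
$0 \ra B \ra * \ra A \ra 0$ has dimension $-\chi(A,B)$.

\bigskip

Put $\mu = \mu(V)$ and
$$ s = b(y''+\kappa) - (b+1)y', \qquad t = c(y'+\kappa) - (c+1)y''. $$
If $t \leq 0$ we apply Lemma \ref{twostep} to $V$, and if $s \leq 0$ we apply it to
$V^*$. So we assume $s,t>0$. This forces $b,c \geq 1$, because $y',y'' \geq 0$. By
duality we may also assume $b \geq c$.

Fix a line bundle $M$ of degree $\mu+y'-y''$. Let $\cS$ be the stack parametrizing two
extensions
$$ 0 \ra A \ra P \ra M \ra 0, \qquad 0 \ra M \ra Q \ra C \ra 0, $$
where $A$ and $C$ are vector bundles of ranks $b$ and $c$ and of degrees $b\mu-y'$ and
$c\mu+y''$. It is smooth and irreducible, and
\begin{equation} \label{dimS}
\dim \cS = -\chi(A,A) - \chi(C,C) - \chi(M,A) - \chi(C,M).
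\end{equation}
Let $T$ be the fibre product of $\HHom(A,Q)$ and $\HHom(P,C)$ over $\HHom(A,C)$. By
Riemann-Roch $\chi(A,M) = -s$ and $\chi(M,C) = -t$. The first inequality of \eqref{n12}
says that $\chi(A,Q) \geq 0$, and \eqref{n3} says that
\begin{equation} \label{chiT}
\chi(T) = \chi(A,C) - s - t = bc\,\kappa - (c+1)s - (b+1)t \geq 0.
\end{equation}
In particular $s \leq b\kappa$ and $t \leq c\kappa$.

\begin{lem} \label{vanish}
At a general point of $\cS$ we have $H^1(T)=0$.
\end{lem}

\begin{proof}
Over a dense open substack of $\cS$ the spaces $H^0(T)$ form a vector bundle $\cT$, of
dimension $\dim \cS + h^0(T)$. A point of $\cT$ comes with maps $f_1 : A \ra Q$ and
$f_2 : P \ra C$ which induce the same map $f : A \ra C$. Put
$$ K = \ker f, \qquad I = \im f, \qquad R = \coker f. $$
Then $f_1$ induces a map $u: K \ra M$ and $f_2$ induces a map $v : M \ra R$. We shrink
$\cT$ so that $K,I,R$ and the images and cokernels of $u$ and $v$ form flat families.
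Let $\rho = \rk I$, $b_1 = \rk K = b-\rho$, $c_1 = \rk R = c-\rho$ and
$$ x = \chi(K,M), \qquad z = \chi(M,R). $$
We estimate $\dim \cT$ by building its points step by step.

\medskip

(i) The data $(K,u)$ depend on at most $-\chi(K,K)+x^*$ parameters, where $x^*=0$ if
$u=0$ and $x^*=x$ otherwise. Indeed, if $u$ has image $M(-Z)$ and kernel $K_0$, then the
choice of the divisor $Z$, of $K_0$ and of the extension gives
$$ \deg Z - \chi(K,K_0) = -\chi(K,K) + x - (b_1-1)\deg Z $$
parameters, and $b_1 \geq 1$.

\medskip

(ii) The data $(R,v)$ depend on at most $-\chi(R,R)+z^*$ parameters, where
$z^* = \max(0,z)$. Indeed, the same count gives $-\chi(R,R)+z$ if $v$ is injective, and
$-\chi(R,R) + (1-c_1)\deg Z$ if $v$ has image $M|_Z$ for a divisor $Z \geq 0$. The last
term is $\leq 0$ if $c_1 \geq 1$. If $c_1=0$ it is at most the length of $R$, which is
$z$.

\medskip

(iii) The choice of $I$, and of $A$ and $C$ as extensions, adds
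$-\chi(I,I) - \chi(I,K) - \chi(R,I)$ parameters.

\medskip

(iv) Given $f$ and $u$, two choices of $(Q,f_1)$ differ, in the sense of Baer sum, by a
choice with $u=0$. Such a choice amounts to an extension $Q/\im f_1$ of $R$ by $M$. So
$(Q,f_1)$ adds $-\chi(R,M)$ parameters. Likewise a choice of $(P,f_2)$ with $v=0$
amounts to an extension $\ker f_2$ of $M$ by $K$, and $(P,f_2)$ adds $-\chi(M,K)$
parameters.

\medskip

Adding up and subtracting \eqref{dimS}, we get
$$ h^0(T) \leq \chi(A,C) - \chi(K,R) + \chi(I,M) + \chi(M,I) + x^* + z^*. $$
Since $\chi(I,M) = -s-x$ and $\chi(M,I) = -t-z$, this reads
\begin{equation} \label{h1}
h^1(T) \leq -\chi(K,R) + (x^*-x) + (z^*-z).
\end{equation}

Next we use that $\cT$ dominates $\cS$. The stack of inclusions $K \subset A$ has
dimension $-\chi(A,A)+\chi(K,I)$. Its map to the stack of bundles $A$ is representable
and dominant, so $\chi(K,I) \geq 0$. In the same way $\chi(I,R) \geq 0$. By Riemann-Roch
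these two inequalities read
\begin{equation} \label{generic}
bx \geq b_1(\rho\kappa - s), \qquad cz \geq c_1(\rho\kappa - t),
\end{equation}
and we also have $\chi(K,R) = c_1x + b_1z + b_1c_1\kappa$.

\medskip

Suppose first that $c_1 \geq 1$, hence also $b_1 \geq 1$. By \eqref{generic} we have
$x^*-x \leq b_1s/b$ and $z^*-z \leq c_1t/c$. So \eqref{h1}, \eqref{generic} and
\eqref{chiT} give
\begin{align*}
-\frac{h^1(T)}{b_1c_1} &\geq \kappa + \frac{\rho\kappa-s}{b} + \frac{\rho\kappa-t}{c}
- \frac{s}{bc_1} - \frac{t}{cb_1} \\
&= \frac{\chi(T)}{bc} + \frac{\rho}{c}\left(\kappa - \frac{s}{bc_1}\right)
+ \frac{\rho}{b}\left(\kappa - \frac{t}{cb_1}\right) \ \geq \ 0.
\end{align*}

Suppose now that $c_1=0$. Then $z^* = z \geq 0$ and $\chi(K,R) = b_1z \geq 0$. If
$u \neq 0$ or $K=0$, then $x^*=x$ and \eqref{h1} gives the result. There remains the
case $u=0$, $K \neq 0$. Here $f_1$ embeds $I$ into $Q$, and \eqref{h1} becomes
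$$ h^1(T) \leq -\chi(K,Q/I). $$
An extension $Q$ together with such a subsheaf $I$ is given by the inclusion
$I \subset C$ and an extension of $R$ by $M$. These data depend on
$-\chi(C,C) + \chi(I,R) - \chi(R,M)$ parameters. They map representably and dominantly
to the stack of extensions $Q$, of dimension $-\chi(C,C)-\chi(C,M)$. Hence
$\chi(I,Q/I) \geq 0$, which implies $\mu(Q/I) \geq \mu(Q)$. Similarly
$\chi(K,I) \geq 0$ implies $\mu(K) \leq \mu(A)$. Since $\chi(A,Q) \geq 0$ we obtain
$$ \mu(Q/I) - \mu(K) \geq \mu(Q) - \mu(A) \geq \kappa. $$
Thus $\chi(K,Q/I) \geq 0$ and $h^1(T)=0$.
\end{proof}

Take a point of $\cS$ with $H^1(T)=0$. The map $\Ext^1(Q,A) \ra \Ext^1(M,A)$ is
surjective, so there is a vector bundle $V_0$ with subbundles $A \subset P \subset V_0$
and $V_0/A = Q$, inducing the two given extensions. It has the rank and degree of $V$.
The bundle $T$ is the normal bundle of the corresponding section of the flag bundle of
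$V_0$. Hence the relative Quot scheme of nested subsheaves with the ranks and degrees of
$A \subset P$ is smooth over the stack of vector bundles at this point. It is also
proper over that irreducible stack, so it surjects onto it. Therefore $V$ has such
nested subsheaves, and their saturations form the required pair. This proves
Proposition \ref{nested}.

\section{Proof of Theorem \ref{bounds} and Proposition \ref{tango}}

By induction on $e$, it is enough to prove the two inequalities for $e=1$. Write
$x = m+\theta$ with $0 \leq \theta \leq 1$ and $m = pa+b$, $c=p-1-b$ as in section 4.

Let $(G',G'')$ be a pair of rank $m$ in $F_*E$. By Lemma \ref{sun} and Proposition
\ref{double} there is a pair $(E',E'')$ with $p\delta(G') \geq \Psi'$ and
$p\delta(G'') \geq \Psi''$. By \eqref{std}
\begin{align*}
(1-\theta)\delta(G') + \theta\delta(G'') &\geq
\frac{p-b-\theta}{p}\,\delta(E') + \frac{b+\theta}{p}\,\delta(E'') + \kappa\varphi(x) \\
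&\geq \Delta_E(x/p) + \kappa\varphi(x),
\end{align*}
which is the lower bound.

For the upper bound, take a pair $(E',E'')$ realizing $\Delta_E(x/p)$ and put
$L = E''/E'$. Let $H_0' \subset F_*L$ be maximal of rank $b$ and let $H_0''/H_0'$ be a
maximal line subbundle of $F_*L/H_0'$. By Proposition \ref{hir} and \eqref{rel} we have
$\delta(H_0') \leq g\varphi(b)$ and
$$ \delta(H_0'') \leq \frac{c}{c+1}\big(g\varphi(b) + g\big)
= \frac{gc}{p}\Big(b+1+\frac{b}{c+1}\Big) \leq \frac{3g}{2}\,\varphi(b+1). $$
We conclude by applying \eqref{lift} to $H_0'$ and $H_0''$.

\bigskip

Now let $X$ be a Tango curve, and let $f$ be a rational function with $df \neq 0$ and
$\mathrm{div}(df)$ divisible by $p$. For $0 \leq b \leq p$ let $G_b \subset F_*\cO_X$ be
the subbundle generically spanned by $1,f,\dots,f^{b-1}$. Near any point we can choose a
rational function $h$ such that $d(f/h^p)$ generates $\omega_X$. The polar part of
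$f/h^p$ at this point is then a $p$-th power $w^p$, so $z = f/h^p - w^p$ is regular and
$dz$ generates $\omega_X$. Thus $1,z,\dots,z^{p-1}$ is a local basis of $F_*\cO_X$ whose
first $b$ elements span $G_b$. Two such functions are related by $z_1 = u^pz_2+v^p$ with
$u^p = dz_1/dz_2$. Hence $F^*(G_{b+1}/G_b) \cong \omega_X^b$, and
$$ \deg (G_{b+1}/G_b) = \frac{2b\kappa}{p}, \qquad \delta(G_b) = \kappa\varphi(b). $$

Assume that $q \mid 2\kappa$ and that $\Delta_E(x/q)$ is realized by a pair whose
quotient $L$ has degree divisible by $q$. This holds for $E = \cO_X^{\oplus r}$. Write
$L = F^*N$, so that $F_*L = N \otimes F_*\cO_X$. For the appropriate $b$, formula
\eqref{lift} shows that the inverse image of $(N \otimes G_b, N \otimes G_{b+1})$
attains the lower bound for $\Delta_{F_*E}(px/q)$. So it realizes this minimum, and its
quotient has degree $(\deg L + 2b\kappa)/p$, which is divisible by $q/p$. Since $X_1$ is
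again a Tango curve, induction on $e$ gives equality in the first inequality of Theorem
\ref{bounds}.

Finally, on the smooth model of $\eta^p-\eta = \xi^{pn-1}$ the divisor of $d\xi$ is
supported at the single point at infinity, and $2g-2 = p\big((p-1)n-2\big)$. This is a
Tango curve, and $q \mid 2g-2$ for infinitely many $n$. The proof of Theorem
\ref{bounds} is complete.

\bigskip

We turn to Proposition \ref{tango}. One implication has just been proved. Conversely,
suppose that $\Delta_{F^2_*\cO_X}(p+1) = \kappa\tau_2(p+1)$. Applying \eqref{exact} to
$F_*\cO_X$ we get $\Delta_{F_*\cO_X}(1+\frac1p) \leq \kappa\varphi(1+\frac1p)$. Every
rank-$b$ subbundle of $F_*\cO_X$ has defect at least $\kappa\varphi(b)$. So there is a
pair $(G',G'')$ of rank $1$ with defects $\kappa\varphi(1)$ and $\kappa\varphi(2)$, that
is, with degrees $0$ and $2\kappa/p$.

The nonzero map $F^*G' \ra \cO_X$ is an isomorphism. After twisting by $G'^{-1}$ we may
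therefore assume $G' = \cO_{X_1}$. Then $G''/G'$ is a line subbundle of the sheaf
$F_*\cO_X/\cO_{X_1} \subset F_*\omega_X$ of locally exact differentials. The adjoint map
$F^*(G''/G') \ra \omega_X$ is nonzero between line bundles of equal degree, hence an
isomorphism. So a nonzero rational section of $G''/G'$ is an exact differential whose
divisor is divisible by $p$, and $X$ is a Tango curve.

For the last assertion, take the genus of a Tango curve with $p^2 \mid 2g-2$. By
\cite{W} Theorem B, for odd $p$ the Tango curves of genus $g$ form a family of dimension
$2g-2+(2g-2)/p < 3g-3$. Hence the general curve of that genus is not a Tango curve.

\section{What happens on a general curve?}

Applying Theorem \ref{iter} to the bundle $F_*L$, one computes all the numbers
$\Delta_{F^e_*L}(b)$ recursively from the degrees of the pairs in the rank-$p$ bundles
$F_*L$. By Lemma \ref{mono} only the pairs which are maximal for domination matter.

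If $p=2$, a pair in $F_*L$ amounts to a line subbundle, whose maximal degree is
$\lfloor \deg L/2 \rfloor$ by Theorem \ref{main}. The recursion is then explicit and
involves only $g$ and $\deg L$.

If $p \geq 3$, the degrees of the pairs depend on the curve by Proposition \ref{tango},
and we have not determined them for a general curve. The defects $y',y''$ of a pair in
$F_*L$ always satisfy \eqref{n12}. Proposition \ref{nested} provides pairs on every
curve when \eqref{n3} holds as well. On the other hand, the pairs $(G_b,G_{b+1})$ on a
Tango curve violate \eqref{n3} for $0<b<p-1$.

\bigskip

{\bf Question.} If $X$ is general, do the defects of every pair in $F_*L$ satisfy
\eqref{n3}?

\end{document}
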